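\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{prob}{Problem}

\title{On the Galois subfields of monogenic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
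Hasse's problem asks which number fields have a power integral basis. By a theorem of Gras, in each degree prime to $6$ only finitely many abelian fields have one. We prove the same for Galois fields with nilpotent group, and for a wider class of groups defined by a condition on characters. This follows from an explicit inequality: if $\alpha$ has degree $n$, and $L\subseteq\Q(\alpha)$ is Galois over $\Q$ with nilpotent group of order $d$ prime to $6$, then the root discriminant of $L$ is at most $2^{nd}$ times the square of the index of $\alpha$. The field $\Q(\alpha)$ itself is arbitrary. We deduce lower bounds for the degree of a monogenic field containing a given cyclic field, and we determine the primes that can ramify in a cyclic quintic subfield of a monogenic field of degree at most $20$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{Galois field} is a finite Galois extension of $\Q$. For a number field $K$ we write $\Oo_K$ for its ring of integers and $D_K$ for its discriminant.

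Let $\alpha$ be an algebraic number of degree $n$, let $K=\Q(\alpha)$, and let $F\in\Z[X,Y]$ be a primitive form of degree $n$ with $F(\alpha,1)=0$. The \emph{index} of $\alpha$ is the positive integer
\[
\ind(\alpha)=\left|\frac{\disc F}{D_K}\right|^{1/2}.
\]
If $\alpha$ is an algebraic integer, this is $[\Oo_K:\Z[\alpha]]$. The field $K$ is called
\begin{enumerate}
\item[(i)] \emph{monogenic}, if it is generated by an algebraic integer of index $1$;
\item[(ii)] \emph{binary}, if it is generated by an algebraic number of index $1$.
\end{enumerate}
Thus every monogenic field is binary.

\medskip

A classical problem, which goes under the name of Hasse, is to describe the monogenic fields; see \cite{Gaal} and \cite{EG} for its history. For a single field the question can be decided, by the work of Gy\H{o}ry \cite{Gyory}. His bounds depend on the discriminant, so they say nothing on a family of fields. For Galois fields, the first thing one would like to know is the following.

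\begin{prob}
For which finite groups $G$ are there only finitely many monogenic Galois fields with group $G$?
\end{prob}

Some small groups have to be excluded. All quadratic fields are monogenic, and so are infinitely many cyclic cubic fields (Dummit and Kisilevsky \cite{DK}).

The positive results in the literature concern abelian groups. M.-N.~Gras \cite{Gras1} proved that a cyclic field of prime degree $\ell\geq5$ is monogenic only if it is the maximal real subfield of a cyclotomic field. In \cite{Gras2} she obtained finiteness for all abelian groups of order prime to $6$; this is the closest predecessor of the present work. Cougnard \cite{Cou} carried her method over to cyclic extensions of imaginary quadratic fields, and Motoda and Nakahara \cite{MN} treated elementary abelian $2$-groups of large rank. For non-abelian groups, the general tool we know of is Dedekind's remark that a monogenic field cannot have too many primes of small residue degree above $2$. It only applies to groups whose exponent is very small compared to their order.

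\medskip

We go beyond the theorem of Gras in three directions:
\begin{itemize}
\item we answer the Problem for all nilpotent groups of order prime to $6$, and for many other groups;
\item we replace finiteness by a lower bound for the index, which is a power of the discriminant;
\item we allow the Galois field to be a subfield of $\Q(\alpha)$, with no hypothesis on $\Q(\alpha)$ itself.
\end{itemize}

The central statement is the following inequality.

\begin{thm}\label{main}
Let $\alpha$ be an algebraic number of degree $n$. Let $L\subseteq\Q(\alpha)$ be a Galois field whose group is nilpotent, of order $d>1$ prime to $6$. Then
\[
|D_L|^{1/d}\leq 2^{nd}\,\ind(\alpha)^{\kappa},
\]
where
\[
\kappa=\frac{\ell_0-1}{\ell_0-3}\leq 2
\]
and $\ell_0$ is the smallest prime divisor of $d$.
\end{thm}

By the examples above, no bound of this shape holds for $d=2$ or $d=3$.

Take $L=\Q(\alpha)$. By Hermite's theorem there are finitely many fields of bounded discriminant, and they can be listed. Together with \cite{Gyory}, this gives the following.

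\begin{cor}\label{cornil}
Let $K$ be a Galois field whose group is nilpotent, of order $d>1$ prime to $6$. Every generator $\alpha$ of $K$ satisfies
\[
\ind(\alpha)\geq 2^{-d^2/2}\,|D_K|^{1/(2d)}.
\]
For given $d$ only finitely many such fields are binary, and the monogenic ones can be effectively determined. In particular this holds for all Galois fields whose degree is a given power of a prime $\ell\geq5$.
\end{cor}

\medskip

To treat other groups we need a definition. We call an element $\tau$ of a finite group $G$ \emph{separated} if $G$ has a finite-dimensional complex representation $\rho$ such that $\rho(\tau)$ has prime order, $1$ is not an eigenvalue of $\rho(\tau)$, and the real part of the trace of $\rho(\tau)$ is irrational.

\begin{thm}\label{general}
For every finite group $G$, of order $d$, there is an effectively computable number $\kappa(G)$ with the following property. Let $\alpha$ be an algebraic number of degree $n$, and let $L\subseteq\Q(\alpha)$ be a Galois field with group $G$. Then the product of the primes $p\nmid d$ having an inertia group generated by a separated element is at most $(2^n\ind(\alpha))^{\kappa(G)}$.

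If all non-trivial elements of $G$ are separated, then
\[
|D_L|^{1/d}\leq d^2\,(2^n\ind(\alpha))^{\kappa(G)},
\]
and only finitely many Galois fields with group $G$ are binary.
\end{thm}

The hypothesis can often be checked on the order of the group alone.

\begin{cor}\label{cubefree}
Let $d$ be a cube-free integer prime to $6$. Suppose that $d$ is not divisible by $\ell(\ell-1)/2$ for any prime $\ell\equiv 11\pmod{12}$. Then only finitely many Galois fields of degree $d$ are binary.
\end{cor}

We do not solve the Problem for all groups. Elements of order $2$ or $3$ are never separated, so Theorem \ref{general} gives no finiteness for groups of order divisible by $2$ or $3$. Among the groups of order prime to $6$, the first one that escapes it is the non-abelian group of order $55$ (Remark \ref{55}).

\medskip

Theorem \ref{main} also shows that the cyclic fields of a given prime degree $\ell\geq5$ cannot be embedded in monogenic fields of bounded degree. For fields of prime conductor we can say more. For a prime $p\equiv1\pmod\ell$, let $L_p$ be the cyclic field of degree $\ell$ and conductor $p$. It lies in a real cyclotomic field of degree $(p-1)/2$, which is monogenic. For large $\ell$, one can rarely do much better.

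\begin{thm}\label{over}
Let $\ell\geq5$ be a prime and let $X\geq1$. The number of primes $p\equiv1\pmod\ell$ such that $L_p$ is contained in a binary field of degree at most $X$ is
\[
O_\ell\big(X^{(\ell-1)/(\ell-3)}\big).
\]
Hence, for every $\eta>0$ and all $p\equiv 1\pmod \ell$ outside a set of primes of density zero, each monogenic field containing $L_p$ has degree greater than $p^{1-\frac{2}{\ell-1}-\eta}$.
\end{thm}

For $5$-groups the ramified primes can be read off from a classical sequence. Let $\Lambda_n$ be the Lucas numbers, given by $\Lambda_0=2$, $\Lambda_1=1$ and $\Lambda_{n+1}=\Lambda_n+\Lambda_{n-1}$.

\begin{thm}\label{lucas}
Let $K$ be a binary field of degree $n$, and let $L\subseteq K$ be a Galois field whose degree is a power of $5$. Every prime $p\neq5$ that ramifies in $L$ divides $\Lambda_n$ if $n$ is odd, and divides $\Lambda_n^2-4$ if $n$ is even.

The primes that ramify in some cyclic quintic subfield of some monogenic field of degree at most $20$ are exactly $5$, $11$, $31$ and $41$.
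\end{thm}

\medskip

Let us explain how the proofs relate to the work of Gras. Suppose that $\Oo_K=\Z[\alpha]$ with $K$ Galois, and that $\tau$ generates the inertia group at a tamely ramified prime $\pp$ above $p$. For $k$ prime to the order of $\tau$, the quotient $(\alpha-\tau^k\alpha)/(\alpha-\tau\alpha)$ is a unit, congruent modulo $\pp$ to a cyclotomic unit. If $K$ is abelian, all its conjugates have the same residue. Its norm is $\pm1$, so a fixed cyclotomic unit is congruent to $\pm1$, and this bounds $p$. We owe this idea to \cite{Gras1} and \cite{Gras2}. When $\langle\tau\rangle$ is not normal, the residues of the conjugates depend on $\alpha$, and the norm gives no information.

We attach to each non-trivial element $\sigma$ of the Galois group of $L$ a rational integer, the norm of the resultant of $f$ and $\sigma f$, where $f$ is the minimal form of $\alpha$ over $L$. We multiply these integers together with exponents $w(\sigma)$, chosen so that two cancellations occur. The factors that come from the ramification of $L$ disappear, which leaves a rational number whose size is controlled by $\ind(\alpha)$. Modulo $\pp$, the factors that depend on $\alpha$ disappear, which leaves a cyclotomic unit. If this unit is irrational, comparing the two numbers bounds $p$. For nilpotent groups the exponents come from a central series, and in general they come from characters.

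\medskip

The paper is organised as follows.

Section \ref{prelim} collects what we need on ramification, resultants and cyclotomic units, and relates the resultants to the index.

In Section \ref{secmain} we state the congruence on which everything rests, and we deduce Theorems \ref{main} and \ref{general} from it and from an existence statement for the exponents.

Theorem \ref{over} is proved in Section \ref{secover}, and Theorem \ref{lucas} in Section \ref{seclucas}.

Section \ref{secchar} contains the group theory: the construction of the exponents, and the proof of Corollary \ref{cubefree}.

The congruence is proved in Section \ref{secconcl}.

\section{Ramification, resultants and cyclotomic units}\label{prelim}

From now on $\alpha$ is an algebraic number of degree $n$, $K=\Q(\alpha)$, and $L\subseteq K$ is a Galois field with group $G$ of order $d$. We put $m=[K:L]$, so that $n=md$. The norm from $L$ to $\Q$, of elements and of fractional ideals, is denoted by $\Nm$.

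\subsection{Ramification}\label{ram}
We refer to \cite{Serre}, Chapters III and IV, for the facts on inertia groups and differents used here.

For $\sigma\in G\setminus\{1\}$, let $\ii_\sigma$ be the ideal of $\Oo_L$ generated by the elements $z-\sigma z$ with $z\in\Oo_L$. Since $z-\sigma^kz$ is a sum of such elements, $\ii_\sigma$ depends only on the subgroup generated by $\sigma$. Moreover $g\ii_\sigma=\ii_{g\sigma g^{-1}}$ for $g\in G$.

Let $p\nmid d$ be a prime, let $\pp$ be a prime of $L$ above $p$, and let $\pi\in\pp\setminus\pp^2$. The inertia group $I$ of $\pp$ is cyclic, and the map $\iota\mapsto\iota\pi/\pi$ embeds it in $(\Oo_L/\pp)^\times$. Hence, for $\sigma\neq1$,
\begin{equation}\label{tame}
v_\pp(\ii_\sigma)=
\begin{cases}
1&\text{if }\sigma\in I,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $R(L)$ be the product of the primes $p\nmid d$ that ramify in $L$. At any prime $\pp$, of ramification index $e$, the different of $L$ has valuation at most $e-1+v_\pp(e)$. Therefore $v_p(D_L)\leq d\,(1+v_p(d))$ for all $p$, and
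\begin{equation}\label{rootdisc}
|D_L|^{1/d}\leq d^2R(L).
\end{equation}

\subsection{Resultants and the index}\label{res}
For two binary forms $f,f'$ of degree $m$, the resultant $\Res(f,f')$ is the Sylvester determinant of size $2m$. It is homogeneous of degree $m$ in the coefficients of each form, and row operations give
\begin{equation}\label{rows}
\Res(f,f')=\Res(f,f'-f).
\end{equation}
A non-zero linear form has discriminant $1$.

Let $f\in L[X,Y]$ be a non-zero form of degree $m$ with $f(\alpha,1)=0$. It is unique up to a scalar. Let $\cc$ be the fractional ideal generated by its coefficients. By Gauss's lemma, the primitive form of the Introduction is
\begin{equation}\label{gauss}
F=\pm\Nm(\cc)^{-1}\prod_{g\in G}gf.
\end{equation}
As $F$ has no multiple factors, the forms $gf$ are pairwise coprime. For $\sigma\neq1$ we define
\begin{equation}\label{defr}
r_\sigma=\frac{\Nm(\Res(f,\sigma f))}{\Nm(\cc)^{2m}}
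=\Nm(\cc)^{-2m}\prod_{g\in G}\Res(gf,g\sigma f),
\qquad
j_\sigma=\frac{|r_\sigma|}{\Nm(\ii_\sigma)^m}.
\end{equation}
These are non-zero rational numbers. They do not change, even in sign, when $f$ is multiplied by a scalar. Clearly $j_\sigma=j_{\sigma^{-1}}$.

For a prime $p$, the ring $A_p=\Oo_L\otimes\Z_{(p)}$ is a semi-local Dedekind domain, hence a principal ideal domain, and it is stable under $G$. We can therefore scale $f$ so that $\cc A_p=A_p$. We then say that $f$ is \emph{normalised at $p$}. In this case all the forms $gf$ have coefficients in $A_p$, and $\Nm(\cc)$ is a $p$-adic unit.

\begin{lem}\label{index}
The numbers $j_\sigma$ are positive integers, and $\prod_{\sigma\neq1}j_\sigma$ divides $\ind(\alpha)^2$.
\end{lem}

\begin{proof}
Let $\dd$ be the relative discriminant of $K/L$ and put
\[
j_0=\frac{|\Nm(\disc f)|}{\Nm(\cc)^{2m-2}\,\Nm(\dd)}.
\]
This number is also independent of the scaling of $f$. We check that $j_0$ and the $j_\sigma$ are integral at a given prime $p$, taking $f$ normalised at $p$.

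The coefficients of $\sigma f-f$ lie in $\ii_\sigma A_p$. By \eqref{rows}, $\Res(f,\sigma f)\in\ii_\sigma^mA_p$, so $j_\sigma$ is integral at $p$.

For $j_0$ we use the order attached to a binary form, as in \cite{BM}. Write $f=\sum_i a_iX^{m-i}Y^i$. The coefficients of $f(X,1)/(X-\alpha)$ are the numbers $\omega_i=a_0\alpha^i+\dots+a_i$, for $0\leq i\leq m-1$, and they are integral over $A_p$ by Gauss's lemma. The basis $1,\omega_1,\dots,\omega_{m-1}$ of $K/L$ is obtained from $1,\alpha,\dots,\alpha^{m-1}$ by a triangular matrix of determinant $a_0^{m-1}$. Its discriminant is therefore $\disc f$. Hence $\disc f\in\dd A_p$, and $j_0$ is integral at $p$.

By \eqref{gauss} and the formula for the discriminant of a product,
\[
|\disc F|=\frac{|\Nm(\disc f)|}{\Nm(\cc)^{2m-2}}\prod_{\sigma\neq1}|r_\sigma|
=\Big(j_0\prod_{\sigma\neq1}j_\sigma\Big)\Nm(\dd)\prod_{\sigma\neq1}\Nm(\ii_\sigma)^m.
\]
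The different of $L$ is $\prod_{\sigma\neq1}\ii_\sigma$ (\cite{Serre}, Chapter IV, Proposition 4), and $|D_K|=\Nm(\dd)|D_L|^m$. Thus $\ind(\alpha)^2=j_0\prod_{\sigma\neq1}j_\sigma$.
\end{proof}

\subsection{Cyclotomic units}\label{cyc}
Let $\ell\geq 5$ be a prime, $\zeta=e^{2\pi i/\ell}$ and $s=(\ell-1)/2$. For $a,b$ prime to $\ell$, the quotient $(1-\zeta^a)/(1-\zeta^b)$ is a unit of $\Z[\zeta]$. It is a sum of fewer than $\ell$ roots of unity, and it is the product of a power of $\zeta$ and a real number. We put
\[
u_b=\frac{1-\zeta^b}{1-\zeta}.
\]
The next statement is classical (\cite{Wash}, Lemma 8.1 and Theorem 8.2).

\begin{thm}[Kummer]\label{kummer}
The positive real numbers $|u_2|,\dots,|u_s|$ are multiplicatively independent.
\end{thm}

\section{The main result}\label{secmain}

Here we prove Theorems \ref{main} and \ref{general}, assuming two propositions. We begin by listing the conditions that the exponents have to satisfy.

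\begin{D}\label{weight}
Let $\tau\in G$ and let $\ell\geq 5$ be a prime dividing the order of $\tau$. A \emph{weight for $(\tau,\ell)$} is a function $w:G\to\Z$ such that
\begin{enumerate}
\item[(W1)] $w$ is constant on conjugacy classes;
\item[(W2)] the sum of $w$ over the generators of any cyclic subgroup is zero;
\item[(W3)] the sum of $w$ over $g\langle\tau\rangle h$ is zero, for all $g,h\in G$;
\item[(W4)] $w(\tau^k)$ depends only on $k$ modulo $\ell$.
\end{enumerate}
\end{D}

By (W2) we have $w(1)=0$. Write $w^+=\max(w,0)$ and $w^-=\max(-w,0)$, and put
\[
J^\pm(w)=\prod_{\sigma\neq1}j_\sigma^{w^\pm(\sigma)},\qquad
\epsilon(w)=\operatorname{sign}\prod_{\sigma\neq1}r_\sigma^{w(\sigma)},\qquad
\gamma(w,\tau)=\prod_{k=1}^{\ell-1}(1-\zeta^k)^{n\,w(\tau^k)}.
\]
By (W3) and (W4) the numbers $w(\tau),\dots,w(\tau^{\ell-1})$ have sum zero. So $\gamma(w,\tau)$ is a unit of $\Z[\zeta]$.

The first proposition is proved in Section \ref{secconcl}, and the second in Section \ref{secchar}.

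\begin{propo}[The congruence]\label{cong}
Let $p\nmid d$ be a prime, let $\tau$ generate the inertia group of a prime of $L$ above $p$, and let $\ell\geq5$ be a prime dividing the order of $\tau$. There is a prime ideal $\qq$ of $\Z[\zeta]$ above $p$ such that every weight $w$ for $(\tau,\ell)$ satisfies
\[
J^+(w)\equiv\epsilon(w)\,\gamma(w,\tau)\,J^-(w)\pmod\qq.
\]
\end{propo}

\begin{propo}[Existence of weights]\label{exist}
Let $\tau\in G$ be separated. Then one can effectively find a prime $\ell\geq5$ dividing the order of $\tau$, and a weight $w$ for $(\tau,\ell)$, such that $w(\tau)+w(\tau^{-1})\neq0$.
\end{propo}

For nilpotent groups we write the weights down directly, which gives the explicit constants.

\begin{proof}[Proof of Theorem \ref{main}]
Since $G$ is nilpotent, it has a chain of normal subgroups
\[
G=G_0\supset G_1\supset\dots\supset G_\nu=\{1\}
\]
such that $G_{i-1}/G_i$ has prime order $\ell_i\geq5$ and is central in $G/G_i$. Let $R_i$ be the product of the primes $p\nmid d$ whose inertia groups are contained in $G_{i-1}$ but not in $G_i$. Then $R(L)=R_1\cdots R_\nu$.

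Fix $i$, and write $\ell=\ell_i$ and $s=(\ell-1)/2$. Choose a generator $T$ of $G_{i-1}/G_i$. We regard each power $T^k$ as a coset of $G_i$ in $G$, and we set
\[
J_k=\prod_{\sigma\in T^k}j_\sigma\quad(1\leq k\leq\ell-1),\qquad H_i=J_1\cdots J_s.
\]
We have $J_k=J_{\ell-k}$, so $H_i^2$ is the product of the $j_\sigma$ over $G_{i-1}\setminus G_i$. By Lemma \ref{index},
\begin{equation}\label{layers}
H_1\cdots H_\nu\leq\ind(\alpha).
\end{equation}
Choose distinct $a,b\in\{1,\dots,s\}$ such that $J_a$ and $J_b$ are the two smallest among $J_1,\dots,J_s$, and let $M=\max(J_a,J_b)$. Then $M^{s-1}\leq H_i$. Since $s/(s-1)=(\ell-1)/(\ell-3)\leq\kappa$, we get
\begin{equation}\label{Ms}
M^s\leq H_i^{\kappa}.
\end{equation}
Let $w$ be the function equal to $1$ on $T^a$, to $-1$ on $T^b$, and to $0$ elsewhere.

Let $p$ divide $R_i$. An inertia group at $p$ is cyclic and maps onto $G_{i-1}/G_i$, so it has a generator $\tau$ lying in $T$. We claim that $w$ is a weight for $(\tau,\ell)$.

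Condition (W1) holds because $T$ is central in $G/G_i$, and (W4) holds because $\tau^k\in T^k$. If a cyclic subgroup has a generator in $T^a\cup T^b$, then it is contained in $G_{i-1}$, and its generators are equally distributed among $T,\dots,T^{\ell-1}$. This gives (W2). Finally, the image of $g\langle\tau\rangle h$ in $G/G_i$ is a coset of $G_{i-1}/G_i$, and all its elements have the same number of preimages. This coset contains both of $T^a$ and $T^b$ or neither, which gives (W3).

We have $J^+(w)=J_a$ and $J^-(w)=J_b$. The sign $\epsilon=\epsilon(w)$ and the unit
\[
\gamma=\gamma(w,\tau)=\left(\frac{1-\zeta^a}{1-\zeta^b}\right)^n
\]
do not depend on $p$. Since $\ell$ divides $n$, the unit $\gamma$ lies in the real subfield $E=\Q(\zeta+\zeta^{-1})$, which has degree $s$. As $\sin(\pi a/\ell)\neq\sin(\pi b/\ell)$, we have $|\gamma|\neq1$. A rational unit equals $\pm1$, so $\gamma$ is irrational and $J_a-\epsilon\gamma J_b\neq0$. Proposition \ref{cong}, applied to each prime factor of $R_i$, shows that
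\begin{equation}\label{divides}
R_i\ \text{ divides the non-zero integer }\ \Nm_{E/\Q}(J_a-\epsilon\gamma J_b).
\end{equation}

We have $\prod_{k=1}^s|1-\zeta^{bk}|=\sqrt\ell\geq1$. Hence, using \eqref{Ms},
\[
R_i\leq\prod_{k=1}^s\frac{M\big(|1-\zeta^{bk}|^n+|1-\zeta^{ak}|^n\big)}{|1-\zeta^{bk}|^n}
\leq 2^{(n+1)s}M^s\leq 2^{(n+1)(\ell_i-1)/2}H_i^\kappa.
\]
We multiply over $i$. Since $\sum_i(\ell_i-1)\leq d-1$, inequality \eqref{layers} gives
\[
R(L)\leq2^{(n+1)(d-1)/2}\ind(\alpha)^\kappa.
\]
The theorem follows from \eqref{rootdisc}, because $n\geq d\geq5$ implies
\[
nd-\frac{(n+1)(d-1)}{2}\geq\frac{d^2+1}{2}\geq 2\log_2d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\tau\in G$ be separated, and let $R_\tau$ be the product of the primes $p\nmid d$ for which $\langle\tau\rangle$ is an inertia group. Take $\ell$ and $w$ from Proposition \ref{exist}, and write $\gamma=\gamma(w,\tau)$.

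The integers $e_k=w(\tau^k)+w(\tau^{-k})$, for $1\leq k\leq s$, have sum zero, and $e_1\neq0$. So $e_2,\dots,e_s$ are not all zero, and Theorem \ref{kummer} gives
\[
|\gamma|=\prod_{k=1}^s|1-\zeta^k|^{ne_k}=\prod_{k=2}^s|u_k|^{ne_k}\neq1.
\]
Thus the unit $\gamma$ is irrational, and $\beta=J^+(w)-\epsilon(w)\gamma J^-(w)$ is a non-zero element of $\Z[\zeta]$. By Proposition \ref{cong}, $R_\tau$ divides its norm to $\Q$.

By (W2), the functions $w^+$ and $w^-$ have the same sum $t\geq 1$ over $G$. Lemma \ref{index} gives $J^\pm(w)\leq\ind(\alpha)^{2t}$. The unit $\gamma$ is a product of at most $nt$ quotients $(1-\zeta^a)/(1-\zeta^b)$, so its conjugates have absolute value at most $\ell^{nt}$. Therefore
\[
R_\tau\leq\big(2\ell^{nt}\ind(\alpha)^{2t}\big)^{\ell-1}\leq(2^n\ind(\alpha))^{t\ell^2}.
\]
The number $t\ell^2$ depends only on $G$ and $\tau$. We take for $\kappa(G)$ the sum of these numbers over all separated $\tau$.

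If every non-trivial element is separated, we have bounded $R(L)$. The last assertions then follow from \eqref{rootdisc} and from Hermite's theorem.
\end{proof}

\section{An application to monogenic overfields}\label{secover}

So far we have used one weight for each prime. We now use several at once, together with a box principle of the kind employed by Matthews \cite{Mat} to bound the reductions of a finitely generated group.

\begin{proof}[Proof of Theorem \ref{over}]
Suppose that $L=L_p$ is contained in $\Q(\alpha)$, where $\alpha$ has index $1$ and degree $n\leq X$. By Lemma \ref{index}, all the $j_\sigma$ equal $1$.

The prime $p\neq\ell$ is totally ramified in $L$. Let $\tau$ generate $G$. For $2\leq b\leq s$, the function equal to $1$ at $\tau^b$, to $-1$ at $\tau$, and to $0$ elsewhere is a weight for $(\tau,\ell)$. Proposition \ref{cong} gives a prime $\qq$ of $\Z[\zeta]$ above $p$, independent of $b$, such that
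\[
u_b^{2n}\equiv1\pmod\qq\qquad(2\leq b\leq s).
\]
Hence $u_2,\dots,u_s$ generate a subgroup of $(\Z[\zeta]/\qq)^\times$ of order at most $2X$.

Put $B=\lfloor(2X)^{1/(s-1)}\rfloor$, so that $(B+1)^{s-1}>2X$. By the box principle there is a non-zero vector $(k_2,\dots,k_s)\in\Z^{s-1}$, with all $|k_b|\leq B$, such that
\[
u_2^{k_2}\cdots u_s^{k_s}-1\in\qq.
\]
This algebraic integer is non-zero by Theorem \ref{kummer}. Its norm to $\Q$ is a multiple of $p$, and has absolute value at most $(2\ell^{sB})^{\ell-1}$. So each vector accounts for $O_\ell(B)$ primes $p$. There are at most $(2B+1)^{s-1}$ vectors, and the number of primes is
\[
O_\ell(B^s)=O_\ell\big(X^{s/(s-1)}\big).
\]
This is the first assertion.

For the second we may assume $\eta<(s-1)/s$, and we take $X=x^{(s-1)/s-\eta}$. The number of exceptional primes $p\leq x$ is then $O_\ell(x^{1-\eta})$.
\end{proof}

\section{Ramified primes in an explicit family of fields}\label{seclucas}

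For $\ell=5$ there is only one pair of cosets to choose in each step of the central series, and the norm in \eqref{divides} can be computed.

\begin{proof}[Proof of Theorem \ref{lucas}]
We may assume $L\neq\Q$. Let $\alpha$ be a generator of $K$ of index $1$, and follow the proof of Theorem \ref{main}. For each $i$ we have $s=2$ and $J_1=J_2=1$, and we may take $a=2$ and $b=1$.

Let $\phi=(1+\sqrt5)/2$. We have $1+\zeta=\zeta^3(\zeta^2+\zeta^3)=-\zeta^3\phi$. Since $5$ divides $n$, it follows that $\gamma=(-\phi)^n$. This unit has norm $(-1)^n$ and trace $(-1)^n\Lambda_n$. By \eqref{divides}, $R_i$ divides
\[
\Nm_{E/\Q}(1-\epsilon\gamma)=1+(-1)^n\pm\Lambda_n.
\]
This is $\pm\Lambda_n$ for odd $n$ and $2\pm\Lambda_n$ for even $n$, which proves the first assertion.

Now let $L$ be cyclic of degree $5$ and let $n\leq20$. The numbers to be considered are
\begin{align*}
\Lambda_5&=11, & \Lambda_{10}-2&=11^2, & \Lambda_{20}-2&=5^3\cdot11^2,\\
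\Lambda_{15}&=2^2\cdot11\cdot31, & \Lambda_{10}+2&=5^3, & \Lambda_{20}+2&=3^2\cdot41^2.
\end{align*}
A prime $p\neq5$ that ramifies in $L$ is congruent to $1$ modulo $5$, so it is $11$, $31$ or $41$.

Conversely, the maximal real subfields of the cyclotomic fields of conductors $11$, $25$, $31$ and $41$ are monogenic (\cite{Wash}, Proposition 2.16). They are cyclic, of degrees $5$, $10$, $15$ and $20$, and their quintic subfields ramify at $11$, $5$, $31$ and $41$ respectively.
\end{proof}

\section{Characters and weights}\label{secchar}

This section involves only the group $G$. We first turn a representation into a weight, and then we produce representations for the groups of Corollary \ref{cubefree}.

\subsection{From a character to a weight}
Suppose that a representation $\rho$ shows $\tau$ to be separated. Then so does one of its irreducible constituents: all of them satisfy the first two conditions, and at least one satisfies the third. Hence the separated elements can be found from the character table and the power maps of $G$.

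\begin{proof}[Proof of Proposition \ref{exist}]
Let $\rho$ be such an irreducible representation, let $\chi$ be its character, and let $\ell$ be the order of $\rho(\tau)$. Then $\ell$ divides the order of $\tau$. Moreover $\ell\geq5$, because square roots and cube roots of unity have rational real part.

The values of $\chi$ are integers of the $d$-th cyclotomic field. Let $\Tr$ be the trace from this field to $\Q$. The numbers $1$ and $\chi(\tau)+\chi(\tau^{-1})$ are linearly independent over $\Q$, and the trace form is non-degenerate. So we can find an integer $\xi$ of this field with
\[
\Tr(\xi)=0,\qquad\Tr\big(\xi(\chi(\tau)+\chi(\tau^{-1}))\big)\neq0.
\]
We define
\[
w(\sigma)=\Tr(\xi\chi(\sigma))\in\Z.
\]
Then $w(\tau)+w(\tau^{-1})\neq0$, and (W1) and (W4) are clear.

The sum of $\chi$ over the generators of a cyclic subgroup is a rational number. As $\Tr(\xi)=0$, this gives (W2).

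Since $\rho(\tau)$ has no non-zero fixed vector, $\sum_{\iota\in\langle\tau\rangle}\rho(\iota)=0$. Hence $\sum_{\iota\in\langle\tau\rangle}\chi(g\iota h)=0$ for all $g$ and $h$, which gives (W3).
\end{proof}

\subsection{Groups of cube-free order}

\begin{lem}\label{chief}
Let $G$ have odd order $d$, and let $N'\subset N$ be normal subgroups of $G$ such that $V=N/N'$ is elementary abelian of order $\ell$ or $\ell^2$, with $\ell$ prime. If $(\ell-1)/2$ does not divide $d$, then every $\tau\in N\setminus N'$ is separated.
\end{lem}

\begin{proof}
Let $\Omega\subseteq V\setminus\{1\}$ be the conjugacy class of the image of $\tau$ in $G/N'$. Its cardinality divides $d$.

There is a subgroup $V_0$ of index $\ell$ in $V$ that does not meet $\Omega$. If $|V|=\ell$, we take the trivial subgroup. If $|V|=\ell^2$, the subgroups of order $\ell$ that meet $\Omega$ form a single orbit under $G$, so their number is odd. The total number $\ell+1$ of subgroups of order $\ell$ is even, so one of them misses $\Omega$.

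Let $\psi$ be a character of $V$ with kernel $V_0$. Let $\rho$ be the representation of $G/N'$ induced by $\psi$, viewed as a representation of $G$. The eigenvalues of $\rho(\tau)$ are the numbers $\psi(x)$ for $x\in\Omega$, each $x$ being counted the same number of times. They are primitive $\ell$-th roots of unity, so $\rho(\tau)$ has order $\ell$ and does not have the eigenvalue $1$.

The real part of the trace of $\rho(\tau)$ is a non-zero rational multiple of
\[
\sum_{x\in\Omega}\big(\psi(x)+\psi(x)^{-1}\big).
\]
The primitive $\ell$-th roots of unity are linearly independent over $\Q$ and have sum $-1$. So this expression is rational only if each of them occurs in it equally often. In that case $\ell-1$ divides $2|\Omega|$, and $(\ell-1)/2$ divides $d$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cubefree}]
Let $\ell$ be a prime divisor of $d$. Suppose that $(\ell-1)/2$ divides $d$. Then $(\ell-1)/2$ is prime to $6$, so $\ell\equiv11\pmod{12}$, and $\ell(\ell-1)/2$ divides $d$. This contradicts the hypothesis.

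Let $G$ be a group of order $d$. Groups of odd order are solvable (\cite{FT}), and $d$ is cube-free, so each chief factor of $G$ is elementary abelian of order $\ell$ or $\ell^2$ for some prime $\ell$. By Lemma \ref{chief}, all non-trivial elements of $G$ are separated. It remains to apply Theorem \ref{general} to each of the finitely many groups of order $d$.
\end{proof}

\begin{remark}\label{55}
Let $G$ be the non-abelian group of order $55$, and let $\tau$ have order $11$. The irreducible representations that are non-trivial on $\tau$ have dimension $5$, and their traces at $\tau$ are $(-1\pm\sqrt{-11})/2$. So $\tau$ is not separated. We do not know whether there are infinitely many monogenic Galois fields with this group.
\end{remark}

\section{Conclusion}\label{secconcl}

It remains to prove Proposition \ref{cong}. Let $p\nmid d$ be a prime, and let $\pp$ be a prime of $L$ above $p$, with inertia group $I=\langle\tau\rangle$ of order $e$ divisible by $\ell$. Fix $\pi\in\pp\setminus\pp^2$. We work in the local ring of $\Oo_L$ at $\pp$, and a bar denotes reduction to the residue field $k=\Oo_L/\pp$.

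By Subsection \ref{ram}, the element $\theta=\overline{\tau\pi/\pi}$ has order $e$ in $k^\times$. There is therefore a ring homomorphism
\[
\Z[\zeta]\longrightarrow k,\qquad\zeta\longmapsto\theta^{e/\ell}.
\]
We denote it by a bar as well, and we let $\qq$ be its kernel. This is a prime ideal above $p$, and it does not depend on any weight.

We take $f$ normalised at $p$, and we write $f_g=gf$ for $g\in G$.

\subsection{Resultants modulo a ramified prime}
The residue of $\Res(f_g,f_h)$ depends on $\alpha$, and we do not try to compute it. We only need to know how it varies when $h$ runs through a coset of $I$.

\begin{lem}\label{local}
For each $g\in G$ and each coset $C\in I\backslash G$ there is an element $y(g,C)\in k$, possibly zero, such that
\begin{align*}
\overline{\Res(f_g,f_h)}&=y(g,Ih) &&\text{if }h\notin Ig,\\
\overline{\pi^{-m}\Res(f_g,f_{\tau^ig})}&=(1-\theta^i)^m\,y(g,Ig) &&\text{if }1\leq i\leq e-1.
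\end{align*}
\end{lem}

\begin{proof}
The group $I$ acts trivially on $k$, so $\overline{f_h}$ depends only on $Ih$. This gives the first formula.

For the second, write $\tau f_g-f_g=\pi\varphi$, where the form $\varphi$ has coefficients integral at $\pp$. Then
\[
\tau^if_g-f_g=\sum_{c=0}^{i-1}\tau^c(\pi\varphi).
\]
Hence $\pi^{-1}(\tau^if_g-f_g)$ is integral at $\pp$, and its reduction is
\[
(1+\theta+\dots+\theta^{i-1})\,\overline\varphi=(1-\theta^i)\,\frac{\overline\varphi}{1-\theta}.
\]
By \eqref{rows} and the homogeneity of the resultant, the second formula holds with $y(g,Ig)=(1-\theta)^{-m}\Res(\overline{f_g},\overline\varphi)$.
\end{proof}

\subsection{The contribution of the ramification}
Let $w$ be a weight for $(\tau,\ell)$. By (W2), and because $\ii_\sigma$ depends only on $\langle\sigma\rangle$, the integers
\[
t=\sum_{\sigma\in G}w^\pm(\sigma),\qquad Q=\prod_{\sigma\neq1}\Nm(\ii_\sigma)^{m\,w^\pm(\sigma)}
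\]
are the same for the two choices of sign. By (W3), this is also true of
\[
S(g,C)=\sum_{h\in C}w^\pm(g^{-1}h)\quad(g\in G,\ C\in I\backslash G),
\qquad v=n\sum_{\iota\in I}w^\pm(\iota).
\]

\begin{lem}\label{valuation}
We have $v_\pp(Q)=v$.
\end{lem}

\begin{proof}
We have $\Nm(\ii_\sigma)\Oo_L=\prod_{g\in G}\ii_{g\sigma g^{-1}}$. By \eqref{tame}, its valuation at $\pp$ is the number of $g\in G$ with $g\sigma g^{-1}\in I$. Using $w(1)=0$ and (W1), we obtain
\[
v_\pp(Q)=m\sum_{g\in G}\sum_{\iota\in I}w^+(g^{-1}\iota g)=md\sum_{\iota\in I}w^+(\iota)=v.\qedhere
\]
\end{proof}

\subsection{The proof of Proposition \ref{cong}}

\begin{proof}[Proof of Proposition \ref{cong}]
We compute in two ways the numbers
\[
P^\pm=\prod_{\sigma\neq1}r_\sigma^{w^\pm(\sigma)}.
\]
Let $\epsilon^\pm$ be the sign of $P^\pm$, so that $\epsilon^+\epsilon^-=\epsilon(w)$. By the definition of $j_\sigma$,
\begin{equation}\label{first}
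P^\pm=\epsilon^\pm J^\pm(w)\,Q.
\end{equation}
On the other hand, \eqref{defr} gives
\[
P^\pm=\Nm(\cc)^{-2mt}\prod_{g\neq h}\Res(f_g,f_h)^{w^\pm(g^{-1}h)},
\]
where $\Nm(\cc)$ is a unit at $\pp$. By (W1), the factor with $h=\tau^ig$ has exponent $w^\pm(\tau^i)$. If we divide each resultant of this kind by $\pi^m$, the whole product is divided by $\pi^v$. Grouping the remaining factors by cosets and applying Lemma \ref{local}, we find
\begin{equation}\label{second}
\overline{\pi^{-v}P^\pm}=Y\prod_{i=1}^{e-1}(1-\theta^i)^{n\,w^\pm(\tau^i)},
\end{equation}
where
\[
Y=\overline{\Nm(\cc)}^{\,-2mt}\prod_{g\in G}\ \prod_{C\in I\backslash G}y(g,C)^{S(g,C)}\in k,
\]
with the convention $0^0=1$. The element $Y$ may be zero, but it is the same for both signs.

By (W4), the exponent $w^\pm(\tau^i)$ depends only on $i$ modulo $\ell$, and it vanishes when $\ell$ divides $i$. Since $\theta^\ell$ has order $e/\ell$, for $1\leq c\leq\ell-1$ we have
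\[
\prod_{\substack{1\leq i\leq e-1\\ i\equiv c\ (\mathrm{mod}\ \ell)}}(1-\theta^i)
=\prod_{\omega^{e/\ell}=1}(1-\theta^c\omega)=1-\theta^{ce/\ell}=\overline{1-\zeta^c}.
\]
So the product over $i$ in \eqref{second} is the reduction of
\[
\gamma^\pm=\prod_{c=1}^{\ell-1}(1-\zeta^c)^{n\,w^\pm(\tau^c)},
\]
and $\gamma^+=\gamma(w,\tau)\,\gamma^-$.

By Lemma \ref{valuation}, $q=\overline{\pi^{-v}Q}$ is a non-zero element of $k$. Comparing \eqref{first} and \eqref{second}, we obtain the equalities in $k$
\[
\epsilon^+J^+(w)\,q=Y\,\overline{\gamma^+}=\overline{\gamma(w,\tau)}\;Y\,\overline{\gamma^-}
=\overline{\gamma(w,\tau)}\;\epsilon^-J^-(w)\,q.
\]
Dividing by $\epsilon^+q$, we conclude that $J^+(w)-\epsilon(w)\gamma(w,\tau)J^-(w)$ lies in $\qq$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} B.~J.~Birch and J.~R.~Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. (3) \textbf{24} (1972), 385--394.

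\bibitem{Cou} J.~Cougnard, \emph{Conditions n\'ecessaires de monog\'en\'eit\'e. Application aux extensions cycliques de degr\'e premier $l\geq5$ d'un corps quadratique imaginaire}, J. London Math. Soc. (2) \textbf{37} (1988), 73--87.

\bibitem{DK} D.~S.~Dummit and H.~Kisilevsky, \emph{Indices in cyclic cubic fields}, in: Number Theory and Algebra, Academic Press, New York, 1977, 29--42.

\bibitem{EG} J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Discriminant Equations in Diophantine Number Theory}, New Mathematical Monographs 32, Cambridge University Press, 2017.

\bibitem{FT} W.~Feit and J.~G.~Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem{Gaal} I.~Ga\'al, \emph{Diophantine Equations and Power Integral Bases}, second edition, Birkh\"auser, 2019.

\bibitem{Gras1} M.-N.~Gras, \emph{Non monog\'en\'eit\'e de l'anneau des entiers des extensions cycliques de $\Q$ de degr\'e premier $l\geq5$}, J. Number Theory \textbf{23} (1986), 347--353.

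\bibitem{Gras2} M.-N.~Gras, \emph{Condition n\'ecessaire de monog\'en\'eit\'e de l'anneau des entiers d'une extension ab\'elienne de $\Q$}, in: S\'eminaire de Th\'eorie des Nombres, Paris 1984--85, Progr. Math. 63, Birkh\"auser, 1986, 97--107.

\bibitem{Gyory} K.~Gy\H{o}ry, \emph{Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e, III}, Publ. Math. Debrecen \textbf{23} (1976), 141--165.

\bibitem{Mat} C.~R.~Matthews, \emph{Counting points modulo $p$ for some finitely generated subgroups of algebraic groups}, Bull. London Math. Soc. \textbf{14} (1982), 149--154.

\bibitem{MN} Y.~Motoda and T.~Nakahara, \emph{Power integral bases in algebraic number fields whose Galois groups are $2$-elementary abelian}, Arch. Math. (Basel) \textbf{83} (2004), 309--316.

\bibitem{Serre} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Wash} L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, second edition, Graduate Texts in Mathematics 83, Springer, 1997.

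\end{thebibliography}

\end{document}
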